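\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sh}{\mathsf{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

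\begin{document}

\title{On soliton resolution for the Klein-Gordon field\\
coupled to an infinite chain of nonlinear oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the real Klein-Gordon field on the line with a nonlinear oscillator at every integer point. For an explicit class of oscillators, which contains the potentials $\gamma\sin^6\psi$ for all $\gamma>0$, we prove soliton resolution along a set of times of density one: \emph{every finite energy solution} becomes uniformly close to a finite sum of widely separated stationary states. The mass, the spacing and the energy are arbitrary, and there is no damping, symmetry or genericity assumption. In particular, these equations have no breathers and no travelling pulses of any amplitude.

The main step is a rigidity theorem: a solution which neither receives nor emits radiation at speeds close to the speed of light is stationary. We show that such a solution is an entire function of time. At large imaginary times the forces exerted by the oscillators are then close to sums of Dirichlet modes of one cell. Dispersion prevents these sums from concentrating, whereas the nonlinearity forces them to concentrate.

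Our nonlinearities are not polynomial. We show that this hypothesis cannot simply be dropped, by constructing an exact breather for a quintic chain.
\end{abstract}

\section{Introduction}

A finite energy solution of a nonlinear dispersive equation is expected to split, for large times, into solitons and a remainder of vanishing amplitude. For the energy-critical wave equation this was proved for bounded radial solutions in dimension three in \cite{DKM}, and along a sequence of times without symmetry in \cite{DJKM}. For equations of Klein-Gordon type it is known in the presence of damping \cite{Fe,CMY}, and for the sine-Gordon equation by inverse scattering \cite{CLL}. For Schr\"odinger equations in high dimensions, Tao \cite{Tao} constructed a compact attractor, without identifying its elements as solitons.

A basic obstacle for massive fields is that oscillations with frequency below the mass do not propagate. One has to show that the nonlinearity always produces higher frequencies which do escape. Even time-periodic localized solutions, or \emph{breathers}, are hard to exclude. The nonexistence results \cite{SK,De,KMM,GGSZ} concern small amplitudes or perturbations of the sine-Gordon equation. On the other hand, breathers do exist on lattices \cite{MA} and in suitable periodic media \cite{BCLS,HR}.

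A.~I.~Komech and A.~A.~Komech overcame this obstacle for a complex field with a polynomial nonlinearity concentrated at one point \cite{KK1}, and then at $N$ points \cite{KK2}. They proved that all finite energy solutions converge locally to the set of solitary waves. In \cite{KK2} the distances between the points must be smaller than a bound which decays exponentially in $N$. The proof starts from the two half-lines on which the equation is linear. There the omega-limit trajectories have bounded time spectrum, and this makes the Titchmarsh convolution theorem applicable. The larger goal of this line of work is to treat nonlinearities which act throughout space; see the survey \cite{KKo}.

In this paper we place an oscillator at every point of a lattice:
\begin{equation}\label{kg}
\ddot\psi=\psi''-m^2\psi+\sum_{J\in\Z}\delta(x-J)F(\psi(J,t)),\qquad x\in\R .
\end{equation}
Here $\psi$ is real and $m>0$. Any other spacing reduces to this one by scaling. The equation has no linear region at infinity, and it may carry any number of solitons at any distances from each other. The forces $F$ which we admit vanish to fifth order at zero and grow in the complex plane like a sine or a hyperbolic sine.

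Our main result says that, if the potential of $F$ is nonnegative, then every finite energy solution satisfies
\begin{equation}\label{res0}
\psi(x,t)=\sum_{i=1}^{N}Q_i(x-J^i)+o_{L^\infty}(1),\qquad |J^i-J^{l}|\to\infty\quad(i\ne l),
\end{equation}
as $t\to\infty$ in a set of density one, with stationary states $Q_i$. The precise statement is Theorem~\ref{main}. We know of no earlier result of this kind, valid at all energies, for an explicit undamped Klein-Gordon equation which has solitons and a non-localized nonlinearity, apart from the integrable case.

The theorem has limits which should be stated at once. It does not cover complex fields or polynomial forces, so it does not contain \cite{KK2}. We do not remove the exceptional set of times, and we do not identify the remainder in \eqref{res0} with a free wave.

Here is an outline of the proof. We call a solution \emph{nonradiating} if, roughly speaking, none of its energy travels faster than some $v<1$ as $t\to\pm\infty$. Far from the origin such a solution is small, and we show that there it is analytic in time in a strip whose width tends to infinity with the distance. Now regard $x$ as the evolution variable. Crossing a cell is a linear operation, and crossing an oscillator is an entire one. Hence the solution is an entire function of $t$ at every point.

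This function may have infinite order, and the Titchmarsh theorem does not apply. Instead we use the fact that, at large imaginary times, $F(\psi(J,t))$ is exponentially larger than $\psi(J,t)$. The oscillators then act as Dirichlet walls, so that $F(\psi(J,t))$ is close to a series with the frequencies $\pm\sqrt{\pi^2n^2+m^2}$. Because $m>0$, such a series has comparable $L^2$ and $L^4$ means over long intervals. In the trigonometric case it follows that $|\Im\psi(J,t)|$ is almost maximal on a fixed proportion of a horizontal line. A rescaling argument shows that this happens only for stationary solutions. Finally, we average an arbitrary solution over time and sum over its lattice translates. This gives an invariant measure, and almost every trajectory with respect to it is nonradiating.

Several of these ideas have precedents. The evolution in $x$ across the oscillators, and the role of the Dirichlet frequencies, come from \cite{KK2}. The use of an entire continuation to exclude a coincidence of invariant manifolds is modelled on Ushiki's theorem \cite{Us}. Analyticity in time of non-dispersing solutions is a theme of \cite{HRa,LL}. The $L^4$ estimate is a variant of Zygmund's \cite{Zy}. The averaging is the Krylov--Bogolyubov construction; invariant measures were applied to soliton resolution in a different way in \cite{Ch}.

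Section~\ref{s-res} contains the statements. Section~\ref{s-lin} gives linear estimates in a wedge, which we use in Section~\ref{s-an} to continue nonradiating solutions to complex times. In Sections~\ref{s-rep} and~\ref{s-spec} we prove that these solutions are stationary. Section~\ref{s-av} completes the proof of the main theorem, and Section~\ref{s-ex} contains examples. Well-posedness is proved in Appendix~\ref{s-wp}.

\section{Main results}\label{s-res}

\subsection*{Model}

We write $\Psi=(\psi,\dot\psi)$ and $e[\psi]=\dot\psi^2+\psi'^2+m^2\psi^2$. The phase space is the real space $\E=H^1(\R)\times L^2(\R)$, with $\|\Psi\|_\E^2=\int e[\psi]\,dx$. Restricting the integral to $(-R,R)$ defines the local energy seminorms $\|\cdot\|_{\E,R}$, and we put
\[
\dist(\Psi_1,\Psi_2)=\sum_{R=1}^\infty2^{-R}\|\Psi_1-\Psi_2\|_{\E,R}.
\]
The lattice shifts are $\sh_J\Psi=\Psi(\cdot+J)$. The Hamiltonian is
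\[
\HH(\Psi)=\frac12\|\Psi\|_\E^2+\sum_JU(\psi(J)),\qquad U(z)=-\int_0^zF .
\]
It is the total mass of the energy measure $d\mathsf e_\Psi=\frac12e[\psi]\,dx+\sum_JU(\psi(J))\delta_J$.

\begin{assumption}\label{A}
$F$ is an entire function, real on $\R$, and $F(z)=O(z^5)$ as $z\to0$.
\end{assumption}

\begin{assumption}\label{B}
There are $b,C_0>0$ such that, with $h(z)=b\Im z$ or with $h(z)=b\Re z$,
\begin{equation}\label{growth}
C_0^{-1}e^{|h(z)|}-(2+|z|)^{C_0}\le|F(z)|\le(2+|z|)^{C_0}e^{|h(z)|},\qquad z\in\C .
\end{equation}
\end{assumption}

\begin{assumption}\label{P}
$U\ge0$ on $\R$.
\end{assumption}

\begin{remark}
Assumption~\ref{B} holds for the sum of any polynomial and any nonconstant real trigonometric polynomial. Thus all three assumptions hold for
\[
U(\psi)=U_0(\psi)+\gamma\sin^6\psi ,
\]
where $\gamma>0$ is arbitrary and $U_0=O(\psi^6)$ is any nonnegative polynomial, possibly zero. They also hold with $\sinh$ in place of $\sin$.
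\end{remark}

\subsection*{Global well-posedness}

\begin{theorem}\label{wp}
Let Assumptions~\ref{A} and~\ref{P} hold.
\begin{enumerate}
\item[(i)] For each $\Psi_0\in\E$, equation \eqref{kg} has a unique solution $\Psi(t)=W(t)\Psi_0$ in $C(\R,\E)$.
\item[(ii)] If $\chi\in C^1(\R)$ and $\chi,\chi'$ are bounded, then
\begin{equation}\label{flux}
\frac d{dt}\int\chi\,d\mathsf e_{\Psi(t)}=-\int\chi'\dot\psi\psi'\,dx .
\end{equation}
In particular $\HH$ is conserved.
\item[(iii)] The sets $\{\HH\le E\}$ are weakly compact, and $W$ is a continuous flow on each of them in the weak topology.
\item[(iv)] There are $\epsilon_0,C>0$ such that, if $x_2-x_1\ge1$ and $\int_{x_1}^{x_2}e[\psi](x,t')\,dx\le\epsilon_0$, then for $|t-t'|\le(x_2-x_1)/2$
\[
\int_{x_1+|t-t'|}^{x_2-|t-t'|}e[\psi](x,t)\,dx\le C\int_{x_1}^{x_2}e[\psi](x,t')\,dx .
\]
This part holds for all solutions in $C(\R,\E)$ without Assumption~\ref{P}.
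\end{enumerate}
\end{theorem}

\subsection*{Stationary states and the main theorem}

\begin{definition}
A \emph{stationary state} is a function $Q\in H^1(\R)$ which solves \eqref{kg}. We denote by $\bS\subset\E$ the set of the corresponding pairs $(Q,0)$.
\end{definition}

The set $\bS$ contains zero. It can be very large; see Section~\ref{s-pin}.

\begin{theorem}[Main Theorem]\label{main}
Let $m>0$, let Assumptions~\ref{A}--\ref{P} hold, and let $\Psi_0\in\E$. There is a set $\mathcal T\subset\R_+$, with $|\mathcal T\cap[0,T]|/T\to1$ as $T\to\infty$, which has the following properties.
\begin{enumerate}
\item[(i)] $\dist(\Psi(t),\bS)\to0$ as $t\to\infty$, $t\in\mathcal T$.
\item[(ii)] Every sequence $t_n\to\infty$ in $\mathcal T$ has a subsequence along which
\begin{equation}\label{res}
\Big\|\psi(\cdot,t_n)-\sum_{i=1}^NQ_i(\cdot-J_n^i)\Big\|_{L^\infty(\R)}\to0 .
\end{equation}
Here $0\le N<\infty$, the $Q_i$ are nonzero stationary states with $\sum_i\HH(Q_i,0)\le\HH(\Psi_0)$, and the $J^i_n$ are integers with $|J_n^i-J_n^l|\to\infty$ for $i\ne l$. Moreover, $\dot\psi(\cdot+J_n,t_n)\rightharpoonup0$ in $L^2$ for every sequence of integers $J_n$.
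\end{enumerate}
\end{theorem}

The same holds as $t\to-\infty$, by time reversal. The proof rests on a rigidity theorem, in which the sign of $U$ plays no role.

\begin{definition}
A solution $\beta$ of \eqref{kg} with $(\beta,\dot\beta)\in C_b(\R,\E)$ is \emph{nonradiating} if, for some $v_0\in(0,1)$,
\begin{equation}\label{nr}
\iint_{|x|\ge v_0|t|}\frac{e[\beta](x,t)}{1+|x|}\,dx\,dt<\infty .
\end{equation}
\end{definition}

\begin{theorem}\label{rigid}
Let $m>0$ and let Assumptions~\ref{A} and~\ref{B} hold. Then every nonradiating solution is stationary.
\end{theorem}

A time-periodic finite energy solution satisfies \eqref{nr}, so there are no breathers. Under Assumption~\ref{P} we get more.

\begin{corollary}\label{nobr}
Let Assumptions~\ref{A}--\ref{P} hold. If a solution is almost periodic with values in $\E$, or satisfies $\Psi(t+T)\equiv\sh_J\Psi(t)$ for some $T>0$ and $J\in\Z$, then it is stationary.
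\end{corollary}

\section{Linear estimates in a wedge}\label{s-lin}

We consider real finite energy solutions of
\begin{equation}\label{lin}
\ddot w=w''-m^2w+\sum_J\delta(x-J)g_J(t),\qquad g\in L^2_{\rm loc}(\R,\ell^2).
\end{equation}
We call $w$ \emph{regular} if $(w,\dot w)\in C^\infty(\R,\E)$ and $g\in C^\infty(\R,\ell^2)$. Mollification in time makes any solution regular. A regular solution is smooth on each closed cell $[J,J+1]\times\R$, and
\begin{equation}\label{jump}
w'(J-0,t)-w'(J+0,t)=g_J(t).
\end{equation}
With $A_\pm=\dot w\mp w'$, we have inside the cells
\begin{equation}\label{cons}
\p_t(A_\pm^2+m^2w^2)\pm\p_x(A_\pm^2-m^2w^2)=0 .
\end{equation}

\begin{lemma}
Let $w$ be regular, let $I=[t_1,t_2]$ have length at most one, and put $E_J(t)=\int_J^{J+1}e[w]\,dx$. Then
\begin{gather}
\int_I(\dot w^2+w'^2)(J+0,t)\,dt\le C\Big(E_J(t_1)+E_J(t_2)+\int_IE_J\,dt\Big),\label{trace}\\
\sup_I\|(w,\dot w)\|_\E\le C\big(\|(w,\dot w)(t_1)\|_\E+\|g\|_{L^2(I,\ell^2)}\big).\label{energy}
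\end{gather}
\end{lemma}

\begin{proof}
By \eqref{cons}, $\p_t(2\dot ww')=\p_x(\dot w^2+w'^2-m^2w^2)$. Multiply by $J+1-x$, integrate over $[J,J+1]\times I$, and use $w(J,t)^2\le CE_J(t)$. This gives \eqref{trace}. Next, $\frac d{dt}\|(w,\dot w)\|^2_\E=2\sum_Jg_J\dot w(J,t)$. Together with the sum of \eqref{trace} over $J$, this gives \eqref{energy}.
\end{proof}

By density, \eqref{lin} is well posed in $\E$ for all $g\in L^2_{\rm loc}(\R,\ell^2)$, and both estimates persist.

Fix a point $(X,t_0)$ and a speed $v\in(0,1)$. The constants in this section do not depend on $(X,t_0)$, and they are uniform for $v$ in compact subsets of $(0,1)$. Let $I_n=[t_0+n,t_0+n+1]$. For a function $w$ on a set $G\subset\R^2$, put
\[
\|w\|_{Z(G)}=\Big(\sum_{n\in\Z}\ \sup_{G\cap(\R\times I_n)}|w|^4\Big)^{1/4}.
\]
The next lemma is the usual Strichartz estimate in a discrete form.

\begin{lemma}\label{str}
If $z$ solves the free Klein-Gordon equation, then $\|z\|_{Z(\R^2)}\le C\|(z,\dot z)\|_\E$.
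\end{lemma}

\begin{proof}
Let $\omega(k)=\sqrt{k^2+m^2}$. Van der Corput's lemma on dyadic intervals shows that the kernel $K(x,t)=\int e^{ikx+it\omega(k)}\omega(k)^{-2}dk$ is bounded by $C(1+|t|)^{-1/2}$. Take any $x_n\in\R$ and $t_n\in I_n$. By the discrete Hardy--Littlewood--Sobolev inequality, the matrix $K(x_n-x_l,t_n-t_l)$ is bounded from $\ell^{4/3}$ to $\ell^4$, uniformly in these points. The $TT^*$ argument concludes the proof.
\end{proof}

For $T\in\N\cup\{\infty\}$ we define the wedge and its lateral boundary by
\[
\Omega=\{x>\gamma(t),\ |t-t_0|<T\},\qquad\Gamma=\{x=\gamma(t),\ |t-t_0|<T\},\qquad\gamma(t)=X+v|t-t_0| .
\]
Integrals over $\Gamma$ are taken with respect to $dt$. We put $E_w(t)=\int_{\gamma(t)}^\infty e[w]\,dx$ and
\begin{gather*}
|g|_n=\Big(\sum_J\int_{I_n}g_J(t)^2\,1_\Omega(J,t)\,dt\Big)^{1/2},\qquad\|g\|_{N(\Omega)}=\sum_n|g|_n,\\
\|w\|_{Y(\Omega)}=\sup_{|t-t_0|<T}E_w(t)^{1/2}+\|\dot w\|_{L^2(\Gamma)}+\sup_n\big|(\dot w(J,\cdot))_J\big|_n+\|w\|_{Z(\Omega)} .
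\end{gather*}

The following estimate gains one derivative on $\Gamma$ when there is no energy at the two ends of the wedge. It takes the place of the bounded time spectrum in \cite{KK2}.

\begin{proposition}\label{wedge}
If $w$ is regular and $T<\infty$, then $\|w\|_{Y(\Omega)}\le CM$, where
\[
M=\|w\|_{L^2(\Gamma)}+\|g\|_{N(\Omega)}+E_w(t_0-T)^{1/2}+E_w(t_0+T)^{1/2}
\]
and $C$ does not depend on $T$. Consequently, if $E_w(t)\to0$ as $t\to\pm\infty$, then the estimate holds for $T=\infty$ without the last two terms.
\end{proposition}

\begin{proof}
{\bf Step 1: Energy and traces.}
Let $E_\pm(t)=\int_{\gamma(t)}^\infty(A_\pm^2+m^2w^2)\,dx$, so that $E_++E_-=2E_w$. By \eqref{cons},
\begin{equation}\label{Epm}
\dot E_\pm=\big((\pm1-\dot\gamma)A_\pm^2-(\pm1+\dot\gamma)m^2w^2\big)\big|_{x=\gamma(t)}\pm\sum_{J>\gamma(t)}A_\pm^2\Big|_{J-0}^{J+0}.
\end{equation}
Put $\bar E=\sup_{|t-t_0|\le T}E_w(t)$. For given $n$, the interval $\{t\in I_n:(J,t)\in\Omega\}$ has length zero or one for all $J$ but at most one. Summing \eqref{trace} over $J$, we therefore get
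\[
\big|(\dot w(J,\cdot))_J\big|_n+\big|(w'(J+0,\cdot))_J\big|_n\le C\bar E^{1/2}.
\]
By \eqref{jump}, the last sum in \eqref{Epm} then has $L^1$ norm in time at most $C\|g\|_N(\bar E^{1/2}+\|g\|_N)$. The coefficient $\pm1-\dot\gamma$ has a fixed sign and modulus at least $1-v$. We integrate \eqref{Epm} first over the whole time interval, and then up to an arbitrary time. This gives
\[
\int_\Gamma(A_+^2+A_-^2)\,dt+\bar E\le C(M^2+M\bar E^{1/2}).
\]
Thus the first three terms of $\|w\|_Y$, and also $\|w\|_{H^1(\Gamma)}$, are bounded by $CM$.

\smallskip\noindent
{\bf Step 2: Reflection.}
It remains to estimate the $Z$ norm. We move the vertex $(X,t_0)$ to the origin. By symmetry and the Sobolev inequality, it suffices to treat $t\ge1$. Introduce the Lorentz coordinates
\[
s=\frac{t-vx}{\sqrt{1-v^2}},\qquad y=\frac{x-vt}{\sqrt{1-v^2}},
\]
and the reflection $\sigma(s,y)=(s,-y)$. Composition with $\sigma$ maps free waves to free waves of comparable energy. Let $\|\cdot\|_*$ be the $\ell^4$ norm of the suprema over the unit squares of the plane. It dominates the $Z$ norm, and the linear changes of variables just made alter it only by bounded factors.

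Let $\theta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. In the region $y>0$, $t<T$, the function $\theta w$ solves the Klein-Gordon equation with the source $\theta\sum_J\delta_Jg_J+2\dot\theta\dot w+\ddot\theta w$. For $0\le n<T$, restrict this source to $\Omega\cap(\R\times I_n)$, and let $w_n$ be the corresponding retarded solution on the whole plane. Put $a_n=|g|_n$ for $n\ge1$, and $a_0=|g|_0+\bar E^{1/2}$.

The function $w_n$ vanishes for $t<n$. For $t>n+1$ it coincides with a free wave of norm at most $Ca_n$, by \eqref{energy} and the ordinary energy inequality. Its restriction to $t\in I_n$ has $\|\cdot\|_*$ norm at most $Ca_n$, because the fundamental solution is bounded and supported in the light cone. Lemma~\ref{str} now yields
\[
\sum_n\big(\|w_n\|_{Z(\R^2)}+\|w_n\circ\sigma\|_{Z(\R^2)}\big)\le C\sum_na_n\le CM .
\]

Let $q(s)$ be the trace of $\theta w$ on $y=0$, continued beyond $t=T$ so that $\|q\|_{H^1(\R)}\le CM$. It vanishes for $s\le0$. The retarded solution of the free equation in $y>0$ with boundary value $q$ is
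\[
z(s,y)=\frac1{2\pi}\int e^{-i\omega s+ik(\omega)y}\hat q(\omega)\,d\omega,\qquad k(\omega)=\sqrt{(\omega+i0)^2-m^2},\quad\Im k\ge0 .
\]
For $y>0$, $t<T$ we have
\[
\theta w=\sum_n(w_n-w_n\circ\sigma)+z ,
\]
since both sides solve the same Dirichlet problem and vanish for $t<0$.

\smallskip\noindent
{\bf Step 3: The boundary term.}
The part of $z$ with $|\omega|>m$ is a free wave. Its energy is at most $C\int_{|\omega|>m}|\omega k|\,|\hat q|^2d\omega\le CM^2$, so Lemma~\ref{str} applies to it. Let $z_0$ be the part with $|\omega|<m$. The Hausdorff--Young and H\"older inequalities give
\[
\int|z_0(s,y)|^4ds\le C\|q\|_{L^2}^4\int_{-m}^me^{-4y\sqrt{m^2-\omega^2}}d\omega\le\frac{CM^4}{(1+y)^2},
\]
and the same bound holds for the first derivatives of $z_0$. So $z_0$ has norm at most $CM$ in $W^{1,4}(\{y>0\})$. By the Sobolev inequality on unit squares, $\|z_01_{y>0}\|_*\le CM$.
\end{proof}

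\section{Analytic continuation in time}\label{s-an}

In Sections~\ref{s-an}--\ref{s-spec}, $\beta$ is a nonradiating solution, and
\[
u_J(t)=\beta(J,t),\qquad f_J(t)=F(u_J(t)).
\]
The present section uses only Assumption~\ref{A}.

\subsection*{The far field}

\begin{lemma}\label{choice}
Fix $v_0<v_1<v_2<1$. For every $\epsilon>0$ there are $X>0$ and $v\in[v_1,v_2]$ such that, for all $|t_0|<1$, the wedge with vertex $(X,t_0)$ and $T=\infty$ satisfies
\[
\sup_tE_\beta(t)^{1/2}+\|\beta\|_{L^2(\Gamma)}\le\epsilon,\qquad\lim_{t\to\pm\infty}E_\beta(t)=0 .
\]
\end{lemma}

\begin{proof}
Let $\eta(R)$ be the part of the integral \eqref{nr} over $x\ge R/2$, so that $\eta(R)\to0$ as $R\to\infty$. We claim that, for large $R$ and all $t$,
\begin{equation}\label{tail}
\int_{x\ge\max(R,v_1|t|)}e[\beta](x,t)\,dx\le C\eta(R).
\end{equation}
Divide this half-line into consecutive intervals $[y,(1+c)y]$. If $c>0$ is small, the boxes $[(1-c)y,(1+2c)y]\times[t-cy,t+cy]$ lie in the region defining $\eta(R)$ and have bounded overlap. Each box has a horizontal section whose energy is at most $C$ times the contribution of the box to \eqref{nr}. By Theorem~\ref{wp}(iv), the same bound holds for the energy in $[y,(1+c)y]$ at time $t$. Summation gives \eqref{tail}.

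Now choose $X\in[R+1,2R]$ and $v\in[v_1,v_2]$ independently and uniformly at random. The wedges lie in the region of \eqref{tail}, which gives both assertions about $E_\beta$ for large $R$. For fixed $(x,t)$, the event $|x-X-v|t||\le3$ has probability at most $C/(R+|t|)$. It is possible only if $R-2+v_1|t|\le x\le2R+3+|t|$. Hence, for some $X$ and $v$,
\[
\iint_{|x-X-v|t||\le3}e[\beta]\,dx\,dt\le C\eta(R).
\]
The Sobolev inequality in $x$ then gives $\|\beta\|^2_{L^2(\Gamma)}\le C\eta(R)$ for all $|t_0|<1$.
\end{proof}

We denote these infinite wedges by $\Omega_{t_0}$.

\begin{lemma}\label{far}
Let $\tau>0$. If $\epsilon$ is small enough, then
\[
\sum_{k=0}^\infty\frac{\tau^k}{k!}\sup_{\Omega_0}|\p_t^k\beta|\le1 .
\]
\end{lemma}

\begin{proof}
Let $\phi_\delta$ be a standard mollifier in time, and put
\[
Y_k=\max_{i\le k}\ \sup_{|t_0|<1}\ \limsup_{\delta\to0}\|\phi_\delta*\p_t^i\beta\|_{Y(\Omega_{t_0})} .
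\]
The function $\phi_\delta*\p_t^k\beta=\phi_\delta^{(k)}*\beta$ is a regular solution of \eqref{lin} with $g=\phi_\delta*\p_t^kf$. For $\delta<1-|t_0|$, its energy in $\Omega_{t_0}$ tends to zero as $t\to\pm\infty$, by Lemma~\ref{choice}. Thus Proposition~\ref{wedge} gives
\begin{equation}\label{rec}
Y_0\le C\epsilon+C\sup_{|t_0|<1}\|f\|_{N(\Omega_{t_0})},\qquad
Y_k\le CY_{k-1}+C\sup_{|t_0|<1}\|\p_t^kf\|_{N(\Omega_{t_0})}\quad(k\ge1).
\end{equation}

We first bound $Y_0$. Let $\zeta(T)$ be the $Z$ norm of $\beta$ in the wedge truncated at $T\in\N$. In the wedge we have $\sum_Ju_J(t)^2\le C\epsilon^2$ and $|f_J|\le C|u_J|^5$. So the $N$ norm of $f$ in the truncated wedge is at most $C\epsilon\,\zeta(T)^4$. We apply Proposition~\ref{wedge} to $\phi_\delta*\beta$ with finite $T$ and let $\delta\to0$, obtaining
\[
\zeta(T)\le C\epsilon\,(1+\zeta(T)^4).
\]
Also $\zeta(1)\le C\epsilon$ and $\zeta(T+1)\le\zeta(T)+C\epsilon$. For small $\epsilon$, induction on $T$ gives $\zeta(T)\le2C\epsilon$ for all $T$. By \eqref{rec}, $Y_0\le C\epsilon$ with a new constant.

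Now let $k\ge1$ and suppose that $Y_{k-1}<\infty$. Passing to weak limits, we have for $i\le k-1$ and in every $\Omega_{t_0}$
\[
\|\p_t^i\beta\|_Z\le Y_i,\qquad\sup_n|\p_t^{i+1}u|_n\le Y_i .
\]
Write $F(z)=\sum_{p\ge5}F_pz^p$ and expand $\p_t^k(u_J^p)$ by the Leibniz rule. In a product $\p_t^{k_1}u\cdots\p_t^{k_p}u$, let $k_1$ be the largest index. Then $k_1\ge1$, and all other indices are at most $k-1$. We estimate the first factor in $\sup_n|\cdot|_n$, the next four in $Z$, and the rest in $L^\infty$. This gives
\[
\|\p_t^{k_1}u\cdots\p_t^{k_p}u\|_N\le Y_{k_1-1}Y_{k_2}\cdots Y_{k_p}.
\]
Since $F$ is entire, \eqref{rec} shows that $Y_k<\infty$.

Put $\tilde F(z)=\sum|F_p|z^p$ and $y(z)=\sum_{k\le K}Y_kz^k/k!$, with $K$ arbitrary. Since $Y_{k_1-1}\le Y_{k_1}$, summing \eqref{rec} over $k$ gives
\[
y(z)\le Y_0+C\int_0^zy+C\tilde F(y(z)),\qquad z\ge0 .
\]
Choose $y_*\in(0,1]$ such that $C\tilde F(y)\le y/2$ on $[0,y_*]$. As long as $y\le y_*$, Gronwall's inequality gives $y(z)\le2Y_0e^{2Cz}$. Take $\epsilon$ so small that $2Y_0e^{2C\tau}<y_*$. By continuity $y(\tau)\le y_*$, uniformly in $K$.
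\end{proof}

\subsection*{Continuation across the oscillators}

\begin{proposition}\label{entire}
For every $x$, the function $\beta(x,\cdot)$ extends to an entire function. The extension is smooth on each set $[J,J+1]\times\C$ and satisfies \eqref{kg}. The function $\sup_J|u_J(t)|$ is locally bounded on $\C$.
\end{proposition}

\begin{proof}
Fix $\tau>0$ and take $X,v$ as in Lemma~\ref{far}. For $x_0>X$, the function $\beta(x_0,\cdot)$ is holomorphic and bounded by one in the rectangle
\[
|\Re t|<(x_0-X)/v,\qquad|\Im t|<\tau .
\]
If $x_0\notin\Z$, then $\beta'(x_0,\cdot)$ is holomorphic there too, because $\beta''=\ddot\beta+m^2\beta$ near $x_0$.

Within a cell, the Fourier transforms in time of the Cauchy data $(\beta,\beta')$ at $x+l$ and at $x$ are related by the matrix
\[
\begin{pmatrix}\cos kl&k^{-1}\sin kl\\-k\sin kl&\cos kl\end{pmatrix},\qquad k^2=\omega^2-m^2 .
\]
By the Paley--Wiener theorem, its entries act as convolutions with distributions supported in $[-|l|,|l|]$, which depend smoothly on $l$. So the data remain holomorphic in a rectangle of the same height, shortened by $|l|$ at each end. At a lattice point $\beta$ is continuous and $\beta'$ jumps by $-F(u_J)$. Since $F$ is entire, nothing is lost there.

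It follows that for $x<x_0$ the Cauchy data are holomorphic in
\[
|\Re t|<(x_0-X)/v-(x_0-x),\qquad|\Im t|<\tau .
\]
As $v<1$, these rectangles exhaust the strip $|\Im t|<\tau$ when $x_0\to\infty$. Since $\tau$ is arbitrary, the data are entire. On any compact subset of $\C$, Lemma~\ref{far} and its mirror image under $x\mapsto-x$ give $|u_J|\le1$ for all but finitely many $J$. This proves the last assertion.
\end{proof}

\section{Spectral representation at complex times}\label{s-rep}

From now on we also use Assumption~\ref{B}. The Dirichlet frequencies of a cell are
\[
\omega_n=\sgn(n)\sqrt{\pi^2n^2+m^2},\qquad n\in\Z\setminus\{0\}.
\]
They are uniformly separated. By Ingham's inequality \cite{In}, there are $a\ge1$ and $C$ such that, for every interval $I$ of length $a$ and every $c\in\ell^2$,
\begin{equation}\label{ingham}
C^{-1}\|c\|\le\Big\|\sum_nc_ne^{-i\omega_ns}\Big\|_{L^2(I)}\le C\|c\| .
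\end{equation}

For $T\ge a$ and $\tau\ge0$ we define
\[
S(T,\tau)=\sup|h(u_J(t))|,\qquad D(T,\tau)=2+\sup\big(|u_J|+|\dot u_J|+|\ddot u_J|\big)(t),\qquad\Phi(\tau)=S(a,\tau).
\]
Both suprema are taken over $J\in\Z$, $|\Re t|\le T$ and $|\Im t|\le\tau$. By Proposition~\ref{entire} and the Cauchy estimates, these quantities are finite and continuous.

Up to a constant factor, the harmonic function $h(u_J)$ is the real or imaginary part of $u_J$. Interior estimates therefore bound $\dot u_J$ and $\ddot u_J$ in terms of $S$. We then bound $u_J$ by integrating vertically from the real axis, where it is uniformly bounded. The result is
\begin{equation}\label{DS}
D(T,\tau)\le C(1+\tau)\delta^{-2}\big(1+S(T+\delta,\tau+\delta)\big),\qquad0<\delta\le1 .
\end{equation}

\begin{lemma}\label{rep}
For each $J\in\Z$ and $y\in\R$ there is $c\in\ell^2$ such that
\begin{equation}\label{repr}
\Big\|f_J(s+iy)-\sum_nc_ne^{-i\omega_ns}\Big\|_{L^2_s(I)}\le CT\,D(T,|y|)
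\end{equation}
for all $T\ge a$ and all intervals $I\subset[-T,T]$ of length $a$.
\end{lemma}

\begin{proof}
For $0\le x\le1$ put
\[
z(x,s)=\beta(J+x,s+iy)-(1-x)u_J(s+iy)-xu_{J+1}(s+iy).
\]
This function vanishes at $x=0$ and $x=1$. It solves $\ddot z-z''+m^2z=G$, where $|G|\le CD(T,|y|)$ for $|s|\le T$.

Expansion in the functions $\sin\pi nx$ shows that the boundary derivatives of a solution of the homogeneous Dirichlet problem have the form $\sum c_ne^{-i\omega_ns}$, with $\|c\|^2$ bounded by a constant times the energy. We apply this to the homogeneous solution with the data of $z$ at $s=0$, and also under the Duhamel integral. By \eqref{ingham}, the Duhamel term contributes at most $CTD(T,|y|)$ to the $L^2(I)$ norms of the boundary derivatives. So $\beta'(J+0,s+iy)$ has a representation of the form \eqref{repr}. The cell $[J-1,J]$ gives the same for $\beta'(J-0,s+iy)$. Finally, $f_J=\beta'(J-0,\cdot)-\beta'(J+0,\cdot)$.
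\end{proof}

The first consequence is that $u_J$ grows very slowly in the horizontal direction.

\begin{lemma}
For $T\ge a$, $\tau\ge0$ and $0<\delta\le1$,
\begin{align}
S(T,\tau)&\le\Phi(\tau)+C\log\big(T\,D(T,\tau)\big),\label{sharp}\\
S(T,\tau)&\le2\Phi(\tau+\delta)+C\log\big(T(2+\tau)/\delta\big).\label{crude}
\end{align}
\end{lemma}

\begin{proof}
Write $D=D(T,\tau)$. Let $|y|\le\tau$, let $I\subset[-T,T]$ be a closed interval of length $a$, and put $\mu=\max_{s\in I}|h(u_J(s+iy))|$. We have $|h(u_J)|\ge\mu-b$ on a subinterval of length $1/D$. So \eqref{growth} gives
\begin{equation}\label{two}
D^{-C}e^{\mu}-D^C\le\|f_J(\cdot+iy)\|_{L^2(I)}\le D^Ce^{\mu}.
\end{equation}
By \eqref{ingham} and \eqref{repr},
\[
\|f_J(\cdot+iy)\|_{L^2(I)}\le C\|f_J(\cdot+iy)\|_{L^2(0,a)}+CTD .
\]
Applying \eqref{two} to both sides, we obtain \eqref{sharp}.

To prove \eqref{crude}, let $\delta_j=(1-2^{-j})\delta$ and $S_j=S(T+\delta_j,\tau+\delta_j)$. This is a bounded sequence. We insert \eqref{DS} into \eqref{sharp} and use $C\log(1+S)\le S/2+C'$. This yields
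\[
S_j\le\Phi(\tau+\delta)+C\log\big(T(2+\tau)/\delta\big)+Cj+\tfrac12S_{j+1}.
\]
Multiplying by $2^{-j}$ and summing over $j\ge0$ gives the bound for $S_0$.
\end{proof}

The next lemma is the point where the dispersion caused by the mass is essential.

\begin{lemma}\label{L4}
If $\Lambda$ is large and $T\ge\Lambda^4$, then
\[
\frac1T\int_{-T}^T\Big|\sum_{|n|\le\Lambda}c_ne^{-i\omega_ns}\Big|^4ds\le C\|c\|^4 .
\]
\end{lemma}

\begin{proof}
Choose $n_0$ such that $0<\omega_n-\pi n<1$ for $n\ge n_0$. By the triangle inequality and symmetry, we may assume that only the indices $n_0\le n\le\Lambda$ occur. Suppose that
\[
|\omega_{n_1}+\omega_{n_2}-\omega_{n_3}-\omega_{n_4}|\le1/T .
\]
Then $n_1+n_2=n_3+n_4$. The function $n\mapsto\omega_n$ has second derivative $\pi^2m^2\omega_n^{-3}\ge C^{-1}\Lambda^{-3}$. So if $\{n_1,n_2\}\ne\{n_3,n_4\}$, the left side is at least $C^{-1}\Lambda^{-3}>1/T$. Thus the two pairs coincide.

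Now take a Schwartz function $\chi\ge1_{[-1,1]}$ with $\hat\chi$ supported in $[-1,1]$. Expand the fourth power and integrate against $\chi(s/T)$. Only the terms with coinciding pairs survive, and their sum is at most $CT\|c\|^4$.
\end{proof}

\section{Nonlinear spectral analysis}\label{s-spec}

We now prove Theorem~\ref{rigid}. Suppose that $\beta$ is not stationary.

\subsection*{Choice of the heights}

\begin{lemma}\label{big}
$\Phi(\tau)\ge\tau$ for all large $\tau$.
\end{lemma}

\begin{proof}
Otherwise \eqref{crude} and \eqref{DS} give $D(\tau-1,\tau-2)\le C\tau^2$ for arbitrarily large $\tau$. Then each $u_J$ is a polynomial. Being bounded on $\R$, it is constant. For any $\theta\in\R$, the function $\beta(x,t+\theta)-\beta(x,t)$ is then a free wave which vanishes at $x=0$ and $x=1$. By uniqueness in the Cauchy problem with respect to $x$, it is odd about both points. Hence it is $2$-periodic in $x$, and so it vanishes, because its energy is finite. This makes $\beta$ stationary.
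\end{proof}

For large $k$, let $\tau_k$ be the least $\tau$ with $\Phi(\tau)=2^k$, and let $r_k=\tau_{k+1}-\tau_k$. Since $\Phi$ is finite everywhere, $\sum r_k=\infty$. So the sequence $(3/2)^kr_k$ is unbounded. We let $k\to\infty$ through the indices at which this sequence exceeds $1$ and all its earlier terms. We abbreviate
\[
M=2^k,\qquad\tau=\tau_k,\qquad r=r_k,\qquad T=e^{\sqrt M},\qquad\Lambda=T^{1/4}.
\]
By this choice and Lemma~\ref{big},
\begin{equation}\label{rk}
r_{k-1}\le\tfrac32r,\qquad r\ge1/M,\qquad\tau+r\le2M .
\end{equation}
We apply \eqref{crude} and \eqref{DS} with $\delta=\min(1,r/2)$, and then \eqref{sharp}. For large $k$ this gives
\begin{gather}
S(2T,\tau+r/2)\le5M,\qquad D(T,\tau)\le CM^4,\label{b1}\\
S(T,\tau)\le M+O(\sqrt M),\qquad S(T,\tau_{k-1})\le M/2+O(\sqrt M).\label{b2}
\end{gather}
By the minimality of $\tau_k$, the supremum defining $\Phi(\tau)$ is approached on the lines $\Im t=\pm\tau$. Since $u_J$ is real on $\R$, the two lines give the same values of $|h(u_J)|$. So we can fix a site $J$, depending on $k$, such that
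\begin{equation}\label{site}
M-1\le\max_{|s|\le a}|h(u_J(s+i\tau))|\le M .
\end{equation}

\subsection*{A plateau}

\begin{lemma}\label{plateau}
There are $c_0>0$, independent of $k$, and a set $G_k\subset[-T,T]$ with $|G_k|\ge c_0T$, such that
\[
|h(u_J(s+i\tau))|=M+O(\sqrt M),\qquad s\in G_k .
\]
\end{lemma}

\begin{proof}
Let $f(s)=f_J(s+i\tau)$, and take $c$ from Lemma~\ref{rep}. The error in \eqref{repr} is at most $CTM^4=e^{O(\sqrt M)}$. Hence \eqref{site}, \eqref{two} and \eqref{ingham} give
\begin{equation}\label{clow}
\|c\|\ge M^{-C}e^M .
\end{equation}

We next show that high frequencies contribute little. By the Cauchy estimates, $F'$ satisfies an upper bound of the form \eqref{growth}. So $|f'|\le M^Ce^M$ on $[-a,a]$. We apply \eqref{repr} and \eqref{ingham} to $f(s)-f(s-\theta)$ on $[0,a]$, with $0<\theta<1/\Lambda$:
\[
\sum_n|c_n|^2|1-e^{i\omega_n\theta}|^2\le C\big(\Lambda^{-1}M^Ce^M+TM^4\big)^2=o(\|c\|^2).
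\]
For $|n|>\Lambda$, the mean of $|1-e^{i\omega_n\theta}|^2$ over these $\theta$ is at least one. Thus $\sum_{|n|>\Lambda}|c_n|^2=o(\|c\|^2)$.

Let $P(s)=\sum_{|n|\le\Lambda}c_ne^{-i\omega_ns}$, and let $\langle\cdot\rangle$ denote the mean over $[-T,T]$. From \eqref{ingham}, \eqref{repr} and Lemma~\ref{L4} we obtain
\[
\langle|P|^2\rangle\ge C^{-1}\|c\|^2,\qquad\langle|P|^4\rangle\le C\|c\|^4,\qquad\langle|f-P|^2\rangle=o(\|c\|^2).
\]
By the Paley--Zygmund and Chebyshev inequalities, $|f|\ge C^{-1}\|c\|$ on a set $G_k$ of measure at least $c_0T$. On this set, \eqref{growth}, \eqref{b1} and \eqref{clow} give $|h(u_J)|\ge M-C\log M$. The upper bound is contained in \eqref{b2}.
\end{proof}

\subsection*{Reduction to stationary states}

Since $r=o(T)$, there is $s_k\in[-T,T]$ with $|G_k\cap[s_k,s_k+r]|\ge c_0r/3$. Define
\[
V_k(z)=M^{-1}u_J(s_k+i\tau+rz),\qquad H_k=h(V_k).
\]
By \eqref{b1}, the harmonic functions $H_k$ satisfy $|H_k|\le5$ for
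\[
|\Re z|\le T/r,\qquad-\tau/r-\tfrac12\le\Im z\le\tfrac12 .
\]
Pass to a subsequence such that $\tau/r\to L\in[0,\infty]$ and $H_k\to H$ locally uniformly in the region $-L-\frac12<\Im z<\frac12$.

The points of $[0,1]$ which belong to infinitely many of the sets $(G_k-s_k)/r$ form a set of measure at least $c_0/3$. By Lemma~\ref{plateau}, $H^2=1$ on this set. Since $H$ is real analytic,
\begin{equation}\label{pm1}
H\equiv1\quad\text{or}\quad H\equiv-1\qquad\text{on }\R .
\end{equation}

Suppose first that $L=\infty$. A bounded harmonic function in the lower half-plane is determined by its boundary values, so $|H|\equiv1$ for $\Im z\le0$. But the points $z_k=-ir_{k-1}/r$ are bounded by \eqref{rk}, and $|H_k(z_k)|\le\frac12+o(1)$ by \eqref{b2}. This is a contradiction.

Suppose now that $L<\infty$. The line $\Im z=-\tau/r$ corresponds to real times, so $|V_k|\le C/M$ on it. The bound on $H_k$ makes the derivatives of $V_k$ locally bounded. Hence a subsequence of $V_k$ converges to a holomorphic function which vanishes on the line $\Im z=-L$. This function is zero, so $H\equiv0$, contrary to \eqref{pm1}.

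Theorem~\ref{rigid} is proved.\qed

\section{Time averages}\label{s-av}

Let Assumptions~\ref{A}--\ref{P} hold and let $\Psi(t)=W(t)\Psi_0$. We may assume that $\Psi_0\neq0$. Put $E=\HH(\Psi_0)$ and $\K=\{\HH\le E\}$. We give $\K$ the weak topology, in which it is a compact metrizable space, and we fix a metric $d$. The set $\bS_E=\bS\cap\K$ consists of the fixed points of the flow, so it is closed. The weak and the norm topologies on $\K$ have the same Borel sets.

\begin{proposition}\label{mean}
The function $\Delta(t)=\sup_{J}d(\sh_J\Psi(t),\bS_E)$ satisfies $\frac1T\int_0^T\Delta\,dt\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
{\bf Step 1: An invariant measure.}
On the locally compact space $\K^*=\K\setminus\{0\}$ consider the measures
\[
\nu_T=\frac1T\int_0^T\sum_{J\in\Z}\delta_{\sh_J\Psi(t)}\,dt .
\]
A compact subset of $\K^*$ is covered by finitely many sets $\{|\langle\cdot,\Xi\rangle_\E|>1\}$ with compactly supported $\Xi$. Since $\K$ is bounded in $\E$, such a subset contains only a bounded number of translates of any one element of $\K$. So the $\nu_T$ are uniformly bounded on compact sets.

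Let $\nu$ be any vague limit of $\nu_T$ along a sequence $T\to\infty$. It is invariant under the shifts. It is also invariant under $W(t)$, which is a homeomorphism of $\K^*$, because a shift in time changes the integral of a test function by $O(1/T)$. The function $e_0(\Theta)=\int_0^1e\,dx$ is weakly lower semicontinuous, and $\sum_Je_0(\sh_J\Theta)=\|\Theta\|_\E^2\le2E$. Therefore
\begin{equation}\label{fin}
\int e_0\,d\nu\le2E .
\end{equation}

\smallskip\noindent
{\bf Step 2: The center of energy.}
Let $\chi(x)=(1+e^{-x})^{-1}$. For $\Theta\in\K^*$ the measure $\mathsf e_\Theta$ is nonnegative and nonzero. So there is a unique $\xi=\xi(\Theta)$ with
\[
\int\chi(x-\xi)\,d\mathsf e_\Theta=\tfrac12\HH(\Theta).
\]
The function $\xi$ is norm continuous, and $\xi(\sh_J\Theta)=\xi(\Theta)-J$. Write $W(t)\Theta=(\beta,\dot\beta)(t)$ and $\xi(t)=\xi(W(t)\Theta)$. By \eqref{flux},
\begin{equation}\label{speed}
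\dot\xi(t)=-\frac{\int\chi'(x-\xi)\dot\beta\beta'\,dx}{\int\chi'(x-\xi)\,d\mathsf e_{W(t)\Theta}}\in(-1,1).
\end{equation}
The inequalities are strict: either the term $m^2\beta^2$ contributes to the denominator, or the numerator is zero. The right side is a shift-invariant function of $W(t)\Theta$.

The set $\mathcal D=\{0\le\xi<1\}$ is a fundamental domain for the shifts. It carries the flow
\[
\tilde W(t)\Theta=\sh_{\lfloor\xi(t)\rfloor}W(t)\Theta .
\]
Each $\tilde W(t)$ is a bijection of $\mathcal D$ made of countably many pieces of $\nu$-preserving maps, so it preserves $\nu$. By \eqref{fin} and shift invariance,
\begin{equation}\label{fin2}
\int_{\mathcal D}\|\Theta\|_\E^2\,d\nu=\sum_J\int_{\mathcal D}e_0(\sh_J\Theta)\,d\nu\le2E .
\end{equation}
Since $\HH\le C\|\cdot\|^2_\E$ on $\K$, the invariant sets $\mathcal D\cap\{\HH\ge1/n\}$ have finite measure, and they exhaust $\mathcal D$. We apply Birkhoff's theorem to \eqref{speed} on each of them. For almost every $\Theta\in\mathcal D$, the limits of $\xi(t)/t$ as $t\to\pm\infty$ exist and lie in $(-1,1)$.

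\smallskip\noindent
{\bf Step 3: Almost every trajectory is nonradiating.}
Let $\tilde e(y,t)=e[\beta](y+\lfloor\xi(t)\rfloor,t)$ be the density $e$ of $\tilde W(t)\Theta$. Its integral over $\Theta\in\mathcal D$ does not depend on $t$. By Fubini's theorem and \eqref{fin2}, for every $\theta>0$,
\[
\int_{\mathcal D}\iint_{|y|\ge\theta|t|}\frac{\tilde e(y,t)}{1+|y|}\,dy\,dt\,d\nu\le\frac{4E}\theta .
\]
So for almost every $\Theta$ the inner integral is finite for all rational $\theta>0$.

For such a $\Theta$, choose $v_0<1$ larger than the moduli of both limits of $\xi(t)/t$. If $|t|$ is large and $|x|\ge v_0|t|$, then $y=x-\lfloor\xi(t)\rfloor$ satisfies $\theta|t|\le|y|\le2|x|$ for some fixed rational $\theta>0$. Bounded times make a finite contribution to \eqref{nr}. Hence $\beta$ is nonradiating, and $\Theta\in\bS$ by Theorem~\ref{rigid}.

We have shown that every vague limit $\nu$ is carried by $\bS_E$. For $\epsilon>0$, the set $\{d(\cdot,\bS_E)\ge\epsilon\}$ is compact in $\K^*$, so its $\nu_T$-measure tends to zero. This measure is at least $T^{-1}|\{t\le T:\Delta(t)>\epsilon\}|$. Since $\Delta$ is bounded, the proposition follows.
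\end{proof}

Next we pass from the weak topology to the local energy seminorms.

\begin{lemma}\label{strong}
$\frac1T\int_0^T\dist(\Psi(t),\bS)\,dt\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix a mollifier $\phi$ supported in $[-1,1]$. The map $\Theta\mapsto\int\phi(s)W(-s)\Theta\,ds$ is weakly continuous on $\K$. The first components of its values are bounded in $H^2$ on each cell, by the equation, and the second components are bounded in $H^1$. So it is continuous from $(\K,d)$ to $(\E,\dist)$. It fixes $\bS_E$. By Proposition~\ref{mean}, $\dist(\phi*\Psi(t),\bS)$ tends to zero in the mean.

It remains to treat $w=\psi-\phi*\psi$. Put
\[
\eta(t)=\sup_{|s|\le1}\|\psi(\cdot,t+s)-\psi(\cdot,t)\|_{L^\infty}.
\]
The same supremum over a single cell is a continuous function on $\K$ which vanishes on $\bS_E$. So $\eta$ is bounded and tends to zero in the mean, by Proposition~\ref{mean}. We have $|w|\le\eta$, and $w$ solves \eqref{lin} with $\|g(t)\|_{\ell^2}\le C\eta(t)$, since $F'(0)=0$.

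We integrate \eqref{Epm} with $\gamma(t)\equiv x_0$, and estimate the jumps by \eqref{trace} as before. For $T\in\N$ this gives
\[
\int_0^Te[w](x_0,t)\,dt\le C+C\int_0^T\eta^2dt+C\sum_{n=0}^{T-1}\|\eta\|_{L^2(n,n+1)}=o(T),
\]
uniformly in $x_0$. To be precise, we derive this for mollifications of $w$, integrate over $|x_0|<R$, and pass to the limit. Thus every seminorm $\|(w,\dot w)\|_{\E,R}$ tends to zero in the mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bounded nonnegative function $\Delta(t)+\dist(\Psi(t),\bS)$ tends to zero in the mean. By the Koopman--von Neumann lemma, it tends to zero along a set $\mathcal T$ of density one. This proves (i). It also shows that, if $t_n\to\infty$ in $\mathcal T$ and $J_n\in\Z$, then every weak limit point of $\sh_{J_n}\Psi(t_n)$ lies in $\bS$. The assertion about $\dot\psi$ follows.

We construct the profiles one at a time. Suppose that $\psi(\cdot+J_n^i,t_n)\rightharpoonup Q_i\ne0$ for $1\le i\le N$, with mutually diverging centers; we start with $N=0$. Let $\rho_n$ be the remainder in \eqref{res}. It tends to zero uniformly within any bounded distance of these centers. Suppose that $\|\rho_n\|_{L^\infty}\not\to0$. Along a subsequence, $|\rho_n|$ is then bounded below at some point of a cell $[J_n^{N+1},J_n^{N+1}+1]$, which must move away from the previous centers. A further subsequence gives a nonzero stationary limit $Q_{N+1}$.

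Since the energy measure is nonnegative, lower semicontinuity on disjoint intervals gives $\sum_i\HH(Q_i,0)\le E$. A stationary state with $\|Q\|_{L^\infty}\le1$ satisfies
\[
\|(Q,0)\|_\E^2=\sum_JQ(J)F(Q(J))\le C\|(Q,0)\|_\E^6 .
\]
So the energies of the nonzero stationary states have a positive lower bound, and the construction stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nobr}]
In the first case, $d(\Psi(t),\bS_E)$ is a nonnegative almost periodic function with mean zero. In the second case, $\Delta$ is periodic with mean zero. Either way $\Psi(t)\in\bS$ for some $t$, and hence for all $t$.
\end{proof}

\section{Examples}\label{s-ex}

\subsection{Pinned solitons}\label{s-pin}

The stationary states in Theorem~\ref{main} can have an essentially arbitrary shape.

\begin{proposition}
Let $U=\gamma\sin^6\psi$, and let $(n_J)$ be a finitely supported sequence of integers. If $\gamma\ge C(m)(1+\max|n_J|)$, then there is a stationary state with $|Q(J)-\pi n_J|<\pi/4$ for all $J$.
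\end{proposition}

\begin{proof}
After solving $Q''=m^2Q$ in the cells, we are left with the equations
\[
(\mathcal Aq)_J+U'(q_J)=0,\qquad(\mathcal Aq)_J=\frac m{\sinh m}\,(2q_J\cosh m-q_{J+1}-q_{J-1}),
\]
for $q_J=Q(J)$. The functional $\frac12\langle\mathcal Aq,q\rangle+\sum U(q_J)$ is coercive and weakly lower semicontinuous on $\ell^2$. So it attains its minimum on the set where $|q_J-\pi n_J|\le\pi/4$ for all $J$. We have $U'(\pi n_J\pm\pi/4)=\pm3\gamma/4$, and for large $\gamma$ this dominates $(\mathcal Aq)_J$. Hence no constraint is active at the minimum.
\end{proof}

\subsection{A breather for a polynomial chain}

The following example adapts the resonance construction of \cite[Section 8.1]{KK2} to infinitely many oscillators.

\begin{proposition}
For $F(\psi)=\psi^5$ and $m^2=7\pi^2/2$, equation \eqref{kg} has a nonstationary, time-periodic, exponentially localized solution. Thus Theorem~\ref{rigid} is false without Assumption~\ref{B}.
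\end{proposition}

\begin{proof}
Let $\omega=\pi/\sqrt2$ and $\kappa=\sqrt{m^2-\omega^2}$. Then $3\omega=\omega_1$ and $5\omega=\omega_3$. On $[J,J+1]$ we put
\[
\psi=\varphi(x)\cos\omega t+B_J\sin\pi x\cos3\omega t+C_J\sin3\pi x\cos5\omega t ,
\]
where $\varphi''=\kappa^2\varphi$ in the cells and $\varphi(J)=q_J$. Since $16\cos^5\theta=10\cos\theta+5\cos3\theta+\cos5\theta$, the jump conditions read
\begin{gather}
q_{J+1}+q_{J-1}=2q_J\cosh\kappa-\lambda q_J^5,\qquad\lambda=\frac{5\sinh\kappa}{8\kappa},\label{map}\\
B_J-B_{J-1}=-\frac5{16\pi}(-1)^Jq_J^5,\qquad C_J-C_{J-1}=-\frac1{48\pi}(-1)^Jq_J^5 .\label{BC}
\end{gather}

The map $(q_{J-1},q_J)\mapsto(q_J,q_{J+1})$ defined by \eqref{map} has a saddle at the origin. One branch of its unstable manifold starts in the sector $0<q_{J-1}<q_J$. We claim that it leaves this sector. Indeed,
\[
q_{J+1}-2q_J+q_{J-1}=\lambda q_J(q_*^4-q_J^4)
\]
for some $q_*>0$. A positive increasing solution is convex until it passes $q_*$, so it does pass $q_*$. After that it is uniformly concave, so it cannot increase forever.

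The first point of the branch on the boundary of the sector has its preimage inside the sector. So its first coordinate is positive, and it lies on the diagonal. This gives a nonzero solution of \eqref{map} with $q_0=q_1$ which decays exponentially as $J\to-\infty$. By the symmetry of \eqref{map}, $q_{1-J}=q_J$. Therefore $\sum_J(-1)^Jq_J^5=0$, and \eqref{BC} has solutions $B_J$, $C_J$ which decay exponentially in both directions.
\end{proof}

\appendix

\section{Global well-posedness}\label{s-wp}

We prove Theorem~\ref{wp}. The retarded fundamental solution of the Klein-Gordon operator is $\frac12\mathrm J_0(m\sqrt{t^2-x^2})1_{|x|<t}$, where $\mathrm J_0$ is the Bessel function. For $0\le t\le1$ the oscillators do not influence each other. So \eqref{kg} is equivalent to Duhamel's formula together with the equations
\begin{equation}\label{volt}
u_J(t)=z(J,t)+\frac12\int_0^t\mathrm J_0(m(t-s))F(u_J(s))\,ds,\qquad J\in\Z ,
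\end{equation}
where $u_J=\psi(J,\cdot)$ and $z$ is the free wave with data $\Psi_0$. By contraction, \eqref{volt} has a unique solution in $C([0,T],\ell^2)$, with $T$ depending only on $\|\Psi_0\|_\E$. These formulas also show that the speed of propagation is at most one.

By \eqref{energy} and \eqref{trace}, we have $\Psi\in C([0,T],\E)$ and $\dot u\in L^2([0,T],\ell^2)$. Regular solutions of \eqref{lin} satisfy
\[
\frac12\frac d{dt}\int\chi\,e[w]\,dx=-\int\chi'\dot ww'\,dx+\sum_J\chi(J)g_J\dot w(J,t),
\]
and by density so do all finite energy solutions. Since $F(u_J)\dot u_J=-\frac d{dt}U(u_J)$, this gives \eqref{flux}. If $U\ge0$, then $\|\Psi(t)\|_\E^2\le2\HH(\Psi_0)$, so the solution is global. This proves (i) and (ii).

For $U\ge0$, the functional $\HH$ is coercive, and it is weakly lower semicontinuous by Fatou's lemma. So its sublevel sets are weakly compact. Consider a weakly convergent sequence of data in such a set. For the corresponding solutions, $\psi$, $\dot\psi$ and $\ddot\psi$ are bounded in $H^1$, $L^2$ and $H^{-1}$ respectively. Hence a subsequence converges locally uniformly in $(x,t)$, and also weakly in $\E$, locally uniformly in $t$. The limit satisfies Duhamel's formula and \eqref{volt} with the limiting data. Uniqueness now gives (iii).

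Finally, Assumption~\ref{A} alone gives $\HH(\Psi)=\frac12\|\Psi\|_\E^2+O(\|\Psi\|_\E^6)$ near zero. By energy conservation, small data produce global solutions with $\|\Psi(t)\|_\E\le2\|\Psi_0\|_\E$. To obtain (iv), extend the data at time $t'$ from $[x_1,x_2]$ to $\R$ with comparable norm, and use the finite speed of propagation.\qed

\end{document}
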